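\documentclass[reqno]{amsart}
\usepackage{amssymb}

\title{Non-homothetic $G$-stable Einstein metrics on a compact homogeneous space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\begin{abstract}
An invariant Einstein metric on a compact homogeneous space $G/K$ is $G$-stable if, modulo trivial variations, it is a non-degenerate local maximum of the scalar curvature among invariant metrics of the same volume. J. Lauret raised the question whether one space can carry two non-homothetic metrics of this kind. We show that it can. We find all invariant Einstein metrics on $\Sp(7)/(\Sp(1)^7\rtimes\ZZ_7)$. Up to scaling there are seven. They form three homothety classes, and two of these classes are $G$-stable. In particular, the standard metric of this space is a local but not a global maximum, although the scalar curvature is proper and bounded above, and the normalized Ricci flow on invariant metrics has non-isometric attractors.

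\medskip
\textbf{Mathematics Subject Classification (2020)}: 53C25, 53C30, 53E20.

\medskip
\textbf{Key words}: Einstein metrics, homogeneous spaces, $G$-stability, scalar curvature functional, Ricci flow
\end{abstract}

\maketitle

\section{Introduction}

A Riemannian metric $g$ is Einstein if its Ricci tensor is a constant multiple of $g$. On a compact manifold, such metrics are the critical points of the total scalar curvature under a volume constraint. Once an Einstein metric is known, it is therefore natural to ask what kind of critical point it is. We refer to \cite{besse} for the classical theory and to \cite{ss} for a recent survey.

For homogeneous metrics the variational problem is finite-dimensional. Let a compact Lie group $G$ act transitively on a connected manifold $M=G/K$, and let $\MM_1^G$ be the manifold of $G$-invariant metrics of a fixed volume. The Einstein metrics in $\MM^G_1$ are the critical points of
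$$\Sc:\MM_1^G\longrightarrow\mathbb{R}.$$
M. Wang and W. Ziller \cite{wz86} obtained Einstein metrics as global maxima of this function, and C. B\"ohm, M. Wang and W. Ziller \cite{bwz} obtained many others by mountain pass methods. The Hessian of $\Sc$ was studied systematically by J. Lauret \cite{l}, who calls an Einstein metric \emph{$G$-stable} if the Hessian is negative definite transversally to the trivial variations (see Definition \ref{defstable}).

A homogeneous space can have many saddle points of $\Sc$, but $G$-stable metrics are scarce. On the flag manifolds with second Betti number one treated in \cite{lw}, the K\"ahler--Einstein metric is the only local maximum. On the generalized Wallach spaces treated there, the only local maxima are three standard metrics. Further $G$-stable metrics appear in \cite{ll,lw2,gl}. In the introduction of \cite{l}, Lauret records the following open question.

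\medskip
\noindent\textbf{Question.} \emph{For a given transitive action of a compact Lie group $G$, can there be two non-homothetic $G$-stable Einstein metrics?}
\medskip

Here two metrics are homothetic if one is isometric to a multiple of the other. In this paper we answer the question affirmatively, with $G$ connected and simple.

Let $\Sp(1)^7$ be the group of diagonal matrices in $\Sp(7)$, and let $\ZZ_7\subset\Sp(7)$ be generated by the matrix that permutes the standard basis of $\mathbb{H}^7$ cyclically. Recall that the standard metric of $G/K$ is the one induced by the negative of the Killing form. The main theorem is as follows.

\begin{thm}\label{main1}
Let $G=\Sp(7)$ and $K=\Sp(1)^7\rtimes\ZZ_7$. On the $84$-dimensional space $G/K$, the manifold $\MM_1^G$ contains exactly seven Einstein metrics. All are non-degenerate critical points of $\Sc$. They are:
\begin{enumerate}
\item the standard metric $g_0$, which is $G$-stable;
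\item three mutually isometric saddle points, represented by $g_1$;
\item three mutually isometric global maxima, represented by $g_2$, which are $G$-stable.
\end{enumerate}
Moreover,
$$\Sc(g_1)<\Sc(g_0)<\Sc(g_2).$$
In particular, $g_0$ and $g_2$ are non-homothetic $G$-stable Einstein metrics.
\end{thm}

The function $\Sc$ on this space is proper and bounded above (Proposition \ref{shape}). Thus, even under these conditions, a $G$-stable metric need not be a global maximum. The classification also determines the limiting behaviour of the Ricci flow.

\begin{thm}\label{main2}
On the space of Theorem \ref{main1}, the normalized Ricci flow starting at any point of $\MM_1^G$ exists for all positive time and converges to an Einstein metric. The initial metrics with limit $g_0$, and those with limit isometric to $g_2$, form two non-empty open sets whose union is dense in $\MM_1^G$.
\end{thm}

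Finally, passing to the universal cover and to products gives simply connected examples in arbitrarily large dimension.

\begin{thm}\label{main3}
For every $k\geq1$, the group $G_k=(\Sp(7)\times\ZZ_7)^k\rtimes S_k$ acts transitively on the simply connected manifold $(\Sp(7)/\Sp(1)^7)^k$. This manifold has exactly two $G_k$-stable Einstein metrics up to homothety.
\end{thm}

\begin{rem}
As in \cite[\S3]{l}, neither the transitive group nor the isotropy group is required to be connected. In Theorem \ref{main1} the isotropy group is disconnected, and in Theorem \ref{main3} so is the transitive group. We do not know whether there is an example with both groups connected.
\end{rem}

Section 2 recalls the facts on $G$-stability that we use. Section 3 describes the invariant metrics and their curvature. In Section 4 the Einstein equations are reduced to a single cubic equation. The three theorems are proved in Section 5. Appendix A contains the polynomial expansions used in Section 4, and Appendix B lists approximate values of the metrics.

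\section{$G$-stable and $G$-unstable Einstein metrics}

This section collects known results; details can be found in \cite{l,lw,wz86}.

Let $G$ be compact, let $M=G/K$ be connected, and let $g\in\MM_1^G$. By \cite{l}, the tangent space $T_g\MM_1^G$ is the direct sum of two subspaces. The first is tangent to the orbit of $g$ under the automorphisms of $G$ that preserve $K$. The second is the space $\mathcal{TT}_g^G$ of invariant symmetric $2$-tensors with zero trace and zero divergence.

\begin{defn}[\cite{l}]\label{defstable}
An Einstein metric $g\in\MM_1^G$ is \emph{$G$-stable} if the Hessian of $\Sc$ at $g$ is negative definite on $\mathcal{TT}_g^G$. It is \emph{$G$-unstable} if the Hessian is positive on some element of $\mathcal{TT}_g^G$.
\end{defn}

If $\operatorname{rank}G=\operatorname{rank}K$, then $T_g\MM_1^G=\mathcal{TT}_g^G$; see \cite[\S2.1]{lw}. This holds for all the spaces in Theorems \ref{main1}--\ref{main3}. On them, the $G$-stable metrics are exactly the non-degenerate local maxima of $\Sc$.

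Suppose that $\mathfrak g$ is semisimple, and let $B$ be the negative of its Killing form. Take a $B$-orthogonal decomposition $\mathfrak g=\mathfrak k+\mm_1+\cdots+\mm_\ell$ into $\mathrm{Ad}(K)$-invariant subspaces, and write $d_i=\dim\mm_i$. Put
$$[ijk]=\sum B([X,Y],Z)^2,$$
where $X,Y,Z$ run through $B$-orthonormal bases of $\mm_i,\mm_j,\mm_k$.

\begin{thm}[\cite{wz86}]\label{wzformula}
The invariant metric $g=x_1B|_{\mm_1}+\cdots+x_\ell B|_{\mm_\ell}$ has scalar curvature
$$\Sc(g)=\frac12\sum_i\frac{d_i}{x_i}-\frac14\sum_{i,j,k}[ijk]\frac{x_k}{x_ix_j}.$$
\end{thm}

On the space of all invariant metrics, the gradient of $\Sc$ is $-\mathrm{Ric}$; see \cite[\S3.2]{l}. Consequently, the normalized Ricci flow on $\MM_1^G$ is the gradient flow of $2\Sc$. Also, when the $\mm_i$ are irreducible and pairwise inequivalent, the Ricci operator acts on $\mm_i$ by the scalar
\begin{equation}\label{ricgrad}
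\rho_i=-\frac{x_i}{d_i}\frac{\partial\Sc}{\partial x_i}.
\end{equation}

The standard metric on the quaternionic flag manifold $\Sp(n)/\Sp(1)^n$ is Einstein by \cite{wz85}. Lauret \cite{l} proved that it is $\Sp(n)$-unstable for all $n\geq3$. For $n=7$ we remove the unstable directions by enlarging the isotropy group by a finite group. The use of finite extensions of the isotropy group to reduce the space of invariant metrics is familiar from the work of Wang and Ziller \cite{wz91}.

\section{Curvature of the invariant metrics}

From now on $G=\Sp(7)$ and $K_0=\Sp(1)^7$. We index the standard basis of $\mathbb H^7$ by $\ZZ/7$. Let $\gamma\in G$ be given by $\gamma e_i=e_{i+1}$, so that $K=K_0\rtimes\langle\gamma\rangle$. On $\mathfrak{sp}(7)$ we have $B(X,Y)=-32\operatorname{Re}\operatorname{tr}(XY)$.

For $i\neq j$ and $a\in\mathbb H$, set
$$X_{ij}(a)=aE_{ij}-\bar aE_{ji},\qquad \mm_{ij}=\mm_{ji}=\{X_{ij}(a):a\in\mathbb H\},$$
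where the $E_{ij}$ are the matrix units. The $B$-orthogonal complement of $\mathfrak k$ is the sum of these $21$ subspaces. Put
$$\mm_k=\bigoplus_{i\in\ZZ/7}\mm_{i,i+k},\qquad k=1,2,3.$$
Each $\mm_k$ has dimension $28$.

\begin{lem}\label{metrics}
The $G$-invariant metrics on $G/K$ are
$$g_x=x_1B|_{\mm_1}+x_2B|_{\mm_2}+x_3B|_{\mm_3},\qquad x_1,x_2,x_3>0.$$
A cyclic permutation of $(x_1,x_2,x_3)$ gives an isometric metric.
\end{lem}

\begin{proof}
The element $\mathrm{diag}(b_i)\in K_0$ acts on $\mm_{ij}$ by $a\mapsto b_ia\bar b_j$. These representations are irreducible, and they are pairwise inequivalent because their kernels differ. Hence the $\mathrm{Ad}(K_0)$-invariant inner products are $\sum x_{ij}B|_{\mm_{ij}}$. Since $\mathrm{Ad}(\gamma)\mm_{ij}=\mm_{i+1,j+1}$, such an inner product is $\mathrm{Ad}(K)$-invariant exactly when $x_{ij}$ depends only on $\pm(i-j)$.

Define $\nu\in G$ by $\nu e_i=e_{2i}$. It normalizes $K_0$ and satisfies $\nu\gamma\nu^{-1}=\gamma^2$, so it normalizes $K$. The second assertion follows because $\mathrm{Ad}(\nu)$ maps $\mm_1\to\mm_2\to\mm_3\to\mm_1$.
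\end{proof}

We take the fixed volume to be that of the standard metric. Then
$$\MM_1^G=\{x\in\mathbb R_{>0}^3: x_1x_2x_3=1\}\cong\mathbb R^2,\qquad g_0=(1,1,1).$$

\begin{lem}\label{scal}
We have $\Sc(g_x)=\frac78F(x)$, where
\begin{equation}\label{F}
F(x)=14\Big(\frac1{x_1}+\frac1{x_2}+\frac1{x_3}\Big)
-\Big(\frac{x_2}{x_1^2}+\frac{x_3}{x_2^2}+\frac{x_1}{x_3^2}\Big)
-2\,\frac{x_1^2+x_2^2+x_3^2}{x_1x_2x_3}.
\end{equation}
The Ricci eigenvalues are given by
\begin{equation}\label{ricci}
32\rho_1=\frac{14}{x_1}-\frac{2x_2}{x_1^2}+\frac{x_1}{x_3^2}+2\,\frac{x_1^2-x_2^2-x_3^2}{x_1x_2x_3}
\end{equation}
and its cyclic permutations.
\end{lem}

\begin{proof}
We compute on the covering space $G/K_0$. For distinct $i,j,k$,
$$B(X_{ij}(a),X_{ij}(a))=64|a|^2,\qquad [X_{ij}(a),X_{jk}(b)]=X_{ik}(ab).$$
So the structure constant of the triple $\mm_{ij},\mm_{jk},\mm_{ik}$ is $16/64=1/4$. All other structure constants vanish, since $[\mm_{ij},\mm_{ij}]\subset\mathfrak k$ and summands with disjoint index pairs commute. Theorem \ref{wzformula} gives
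$$\Sc=2\sum_{\{i,j\}}\frac1{x_{ij}}-\frac18\sum_{\{i,j,k\}}T(x_{ij},x_{jk},x_{ik}),\qquad
T(a,b,c)=\frac{a^2+b^2+c^2}{abc}.$$

The $35$ three-element subsets of $\ZZ/7$ form five translation orbits, each of size seven. Representatives and the corresponding values of the metric are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\{0,1,2\}$&$\{0,2,4\}$&$\{0,3,6\}$&$\{0,1,3\}$&$\{0,2,3\}$\\
\hline
$x_1,x_1,x_2$&$x_2,x_2,x_3$&$x_3,x_3,x_1$&$x_1,x_2,x_3$&$x_1,x_2,x_3$\\
\hline
\end{tabular}
\end{center}
Using $T(a,a,b)=2/b+b/a^2$, we obtain $\Sc=\frac78F$. Formula \eqref{ricci} now follows from \eqref{ricgrad} with $d_i=28$.
\end{proof}

\begin{lem}\label{distinct}
If $g_x\in\MM_1^G$ is Einstein and $g_x\neq g_0$, then $x_1,x_2,x_3$ are pairwise distinct.
\end{lem}

\begin{proof}
Suppose that two coordinates agree. After a cyclic permutation and a rescaling, we may assume $x=(1,1,c)$. By \eqref{ricci},
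$$32(\rho_1-\rho_2)=2c-3+\frac1{c^2}=\frac{(c-1)^2(2c+1)}{c^2}.$$
So the metric can be Einstein only if $c=1$.
\end{proof}

\section{Reduction of the Einstein equations}

We first express $F$ through functions that are invariant under cyclic permutations. On $\MM_1^G$, let $(u,v,w)=(1/x_1,1/x_2,1/x_3)$, so that $uvw=1$. Define
$$p=u+v+w,\qquad q=uv+vw+wu=\frac1u+\frac1v+\frac1w,$$
$$r=\frac uv+\frac vw+\frac wu,\qquad r'=\frac vu+\frac wv+\frac uw,$$
and
\begin{equation}\label{delta}
\delta=r'-r=(u-v)(v-w)(u-w).
\end{equation}
By the inequality of arithmetic and geometric means, each of $p,q,r,r'$ is at least $3$, with equality only at $g_0$.

\begin{lem}\label{invariants}
On $\MM_1^G$ we have $pq=r+r'+3$ and
\begin{gather}
F=(17-r)p-q^2,\label{Fpqr}\\
N(p,q,r):=p^3+q^3-(r+6)pq+r^2+3r+9=0.\label{N}
\end{gather}
\end{lem}

\begin{proof}
The first identity is the expansion of $(u+v+w)(1/u+1/v+1/w)$. With cyclic sums,
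$$pr=\sum\frac{u^2}{v}+\sum\frac{uv}{w}+p,\qquad \sum\frac{uv}w=\sum u^2v^2=q^2-2p.$$
Since $F=14p-\sum u^2/v-2\sum uv/w$, this gives \eqref{Fpqr}. Finally,
$$rr'=3+\sum u^3+\sum u^{-3}=p^3+q^3-6pq+9.$$
Substituting $r'=pq-3-r$ gives \eqref{N}.
\end{proof}

Let $U=\{\delta\neq0\}\subset\MM_1^G$. By Lemma \ref{distinct} and \eqref{delta}, every Einstein metric other than $g_0$ lies in $U$. On $U$, the numbers $u,v,w$ are simple roots of $z^3-pz^2+qz-1$. Hence $(p,q)$ are local coordinates near every point of $U$.

\begin{lem}\label{gradient}
In these coordinates, $\partial F/\partial p=-E_1/\delta$ and $\partial F/\partial q=-E_2/\delta$, where
\begin{align*}
E_1&=3p^3-23pq+(17-r)(2r+3),\\
E_2&=5pq^2-(4r+6)q-(r+6)p^2.
\end{align*}
\end{lem}

\begin{proof}
The partial derivatives of the polynomial $N$ are
$$N_p=3p^2-(r+6)q,\qquad N_q=3q^2-(r+6)p,\qquad N_r=2r+3-pq=-\delta.$$
By \eqref{N}, $\partial r/\partial p=-N_p/N_r$ and $\partial r/\partial q=-N_q/N_r$. Differentiating \eqref{Fpqr}, we get
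$$N_r\frac{\partial F}{\partial p}=(17-r)N_r+pN_p=E_1,\qquad
N_r\frac{\partial F}{\partial q}=-2qN_r+pN_q=E_2.\qedhere$$
\end{proof}

Next we eliminate all variables but one. We divide out the factors that are already accounted for and locate the roots of the remaining polynomial by sign changes, as is done for other homogeneous Einstein equations in, for example, \cite{adn,yd}. Set
$$t=r-3,\qquad s=pq-9=2t+\delta,$$
and
$$h(t)=96t^3-769t^2+579t-52.$$
Since
$$h(0)=-52,\quad h(\tfrac12)=\tfrac{229}4,\quad h(1)=-146,\quad h(7)=-752,\quad h(8)=4516,$$
the cubic $h$ has three simple roots
$$t_1\in(0,\tfrac12),\qquad t_2\in(\tfrac12,1),\qquad t_3\in(7,8).$$

\begin{prop}\label{elimination}
Let $g\neq g_0$ be a critical point of $F$ on $\MM_1^G$. Then:
\begin{enumerate}
\item the value of $t$ at $g$ is $t_1$ or $t_2$;
\item this value determines $g$ up to a cyclic permutation of the coordinates;
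\item $g$ is a non-degenerate critical point.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the following functions on $\MM^G_1$:
\begin{gather*}
D=52-12t,\qquad W=27+5s-4t,\qquad L=D\delta-t(3+11t),\\
R=15\delta^2+(9+25t)\delta-9t^2-2t^3.
\end{gather*}
They satisfy four identities, which are verified in Appendix A:
\begin{align}
E_1&=3p^3-(81+23s-19t+2t^2),\label{id0}\\
R&=3pE_2+(9+t)E_1,\label{id1}\\
\delta L&=3R-3q^2E_2-WE_1,\label{id2}\\
3t(t+9)h(t)&=L\big(15L+30t(3+11t)+(9+25t)D\big)-D^2R.\label{id3}
\end{align}

(1) At $g$ we have $t>0$, $\delta\neq0$ and $E_1=E_2=0$. Identities \eqref{id1}, \eqref{id2} and \eqref{id3} give in turn $R=0$, $L=0$ and $h(t)=0$. As $t(3+11t)>0$, the equation $L=0$ shows that $D\neq0$ and
\begin{equation}\label{deltat}
\delta=\frac{t(3+11t)}{52-12t}.
\end{equation}
Therefore
$$0<r'-3=t+\delta=\frac{t(55-t)}{52-12t}.$$
The right-hand side is negative for $7<t<8$. This excludes $t_3$.

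(2) By \eqref{deltat}, $t$ determines $\delta$, and hence $s$. Then \eqref{id0} determines $p$, and $q=(9+s)/p$. So the set $\{u,v,w\}$ is determined. By \eqref{delta}, the sign of $\delta$ determines its cyclic order.

(3) Let $\xi\in T_g\MM_1^G$ lie in the kernel of the Hessian of $F$. By Lemma \ref{gradient}, the derivatives $\xi E_1$ and $\xi E_2$ vanish. We differentiate \eqref{id1}, \eqref{id2} and \eqref{id3} along $\xi$, recalling that $E_1,E_2,R,L$ and $h(t)$ vanish at $g$. This gives in turn
$$\xi R=0,\qquad \xi L=0,\qquad 3t(t+9)h'(t)\,\xi t=0.$$
Since $t$ is a positive simple root of $h$, we get $\xi t=0$. Now $0=\xi L=D\,\xi\delta$, so $\xi\delta=0$ and $\xi s=0$. Then \eqref{id0} gives $\xi p=0$, and $pq=9+s$ gives $\xi q=0$. As $(p,q)$ are local coordinates at $g$, we conclude that $\xi=0$.
\end{proof}

\section{$G$-stable Einstein metrics on $\Sp(7)/(\Sp(1)^7\rtimes\ZZ_7)$}

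Proposition \ref{elimination} bounds the number of Einstein metrics. Their existence and their types will follow from the next result.

\begin{prop}\label{shape}
The function $F$ on $\MM_1^G$ has the following properties.
\begin{enumerate}
\item The standard metric $g_0$ is a non-degenerate local maximum, and $F(g_0)=33$.
\item For every $c\in\mathbb R$, the set $\{F\geq c\}$ is compact.
\item $\max F>33$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $x_i=e^{\varepsilon a_i}$ with $a_1+a_2+a_3=0$, and read the indices modulo $3$. By \eqref{F},
$$F=\sum_i\Big(14e^{-\varepsilon a_i}-e^{\varepsilon(a_{i+1}-2a_i)}-2e^{2\varepsilon a_i}\Big).$$
At $\varepsilon=0$ this equals $33$, and its first derivative vanishes. Since $\sum a_ia_{i+1}=-\frac12\sum a_i^2$, we have $\sum(a_{i+1}-2a_i)^2=7\sum a_i^2$. Hence
$$\frac{d^2F}{d\varepsilon^2}\Big|_{\varepsilon=0}=(14-7-8)\sum a_i^2=-\sum a_i^2.$$

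(2) The ratios $u/v$, $v/w$, $w/u$ have product $1$ and sum $r$. An upper bound on $r$ therefore bounds them above and away from zero. Since $uvw=1$, the sublevel sets of $r$ are compact. For $r\geq17$, formula \eqref{Fpqr} and $p\geq3$ give $F\leq3(17-r)$. Thus $r$ is bounded on the closed set $\{F\geq c\}$.

(3) By \eqref{F},
$$F(2,4,5)=\frac{133}{10}-\Big(1+\frac5{16}+\frac2{25}\Big)-\frac94=\frac{3863}{400}>9.655.$$
The function $F$ is homogeneous of degree $-1$. So at the point $y=40^{-1/3}(2,4,5)$ of $\MM_1^G$,
$$F(y)^3>40\cdot9.655^3>36000>35937=33^3.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The cyclic group of order three acts freely on $\MM_1^G\setminus\{g_0\}$ and preserves $F$. By Lemma \ref{metrics}, each orbit consists of isometric metrics. By Propositions \ref{elimination} and \ref{shape}(1), the critical set of $F$ consists of $g_0$ and at most two such orbits. Every critical point is non-degenerate, and $g_0$ is $G$-stable.

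By Proposition \ref{shape}(2) and (3), $F$ attains its maximum at a point $g_2$ with $F(g_2)>F(g_0)$. The Hessian at $g_2$ is negative semidefinite and non-degenerate, so it is negative definite. Thus the three metrics in the orbit of $g_2$ are $G$-stable.

The function $-F$ is a Morse function on $\MM_1^G\cong\mathbb R^2$ with compact sublevel sets and finitely many critical points. By Morse theory \cite[\S\S3, 5]{milnor},
$$\#\{\text{local maxima of }F\}-\#\{\text{saddle points}\}+\#\{\text{local minima of }F\}=1.$$
We have found four local maxima, so there are at least three saddle points. Hence the second orbit does occur, and it consists of saddle points. Let $g_1$ be one of them. This accounts for exactly seven Einstein metrics.

Suppose that $F(g_1)\geq33$. Then $F$ has no critical value below $33$. For every $c<33$, the set $\{F\geq c\}$ is then a deformation retract of $\MM_1^G$, and so it is connected. Choose a small closed disc around $g_0$ that does not contain $g_2$ and on whose boundary $F<33$. For $c$ close to $33$, the set $\{F\geq c\}$ misses this boundary but contains both $g_0$ and $g_2$. This is a contradiction. Hence $F(g_1)<F(g_0)<F(g_2)$.

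Finally, homothetic metrics of the same volume are isometric and have the same scalar curvature. So $g_0,g_1,g_2$ are pairwise non-homothetic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The flow is the gradient flow of $2\Sc$ on $\MM_1^G$. By Proposition \ref{shape}(2), each forward trajectory stays in a compact set, so it exists for all positive time. Its limit set is a non-empty connected set of critical points. By Theorem \ref{main1}, it is a single point.

The four local maxima are sinks, and their basins are open and non-empty. The complement of these basins is the union of the stable manifolds of the three saddle points. These are immersed curves, so their union has empty interior.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
The manifold $G/K_0$ is simply connected, because $G$ is simply connected and $K_0$ is connected. The group $\ZZ_7=K/K_0$ acts on it by right translations, which commute with $G$. The metrics invariant under $G\times\ZZ_7$ are exactly the lifts of the metrics $g_x$.

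Let $S_k$ act on $(G/K_0)^k$ by permuting the factors. The irreducible isotropy summands of $K_0^k$ are pairwise inequivalent, so every $G^k$-invariant metric is a product. Hence the $G_k$-invariant metrics are the products $g_x\times\cdots\times g_x$. The volume constraint is again $x_1x_2x_3=1$, and the scalar curvature is $\frac{7k}8F(x)$. The assertion now follows from Theorem \ref{main1}.
\end{proof}

\appendix

\section{The identities in the proof of Proposition \ref{elimination}}

Throughout we use $r=3+t$, $pq=9+s$, $\delta=s-2t$ and $W=5pq-(4r+6)$.

\medskip
\noindent\textbf{Identity \eqref{id0}.} We have
$$E_1=3p^3-23(9+s)+(14-t)(9+2t)=3p^3-(81+23s-19t+2t^2).$$

\medskip
\noindent\textbf{Identity \eqref{id1}.} Since $pE_2=(9+s)W-(9+t)p^3$, we get
\begin{align*}
3pE_2+(9+t)E_1&=3(9+s)(27+5s-4t)-(9+t)(81+23s-19t+2t^2)\\
&=9s-18t+15s^2-35st+t^2-2t^3.
\end{align*}
Substituting $s=\delta+2t$ turns the last line into $R$.

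\medskip
\noindent\textbf{Identity \eqref{id2}.} Equation \eqref{N} reads $p^3+q^3=54+9s+st-t^2$. Together with \eqref{id0}, it gives
$$3q^3+E_1=81+4s+19t+3st-5t^2.$$
Since $q^2E_2=Wq^3-(9+t)(9+s)^2$, we get
\begin{align*}
3q^2E_2+WE_1&=W(81+4s+19t+3st-5t^2)-3(9+t)(9+s)^2\\
&=27s-54t-7s^2+106st-211t^2+12s^2t-37st^2+20t^3.
\end{align*}
Subtracting this from $3R$ gives
\begin{align*}
3R-3q^2E_2-WE_1&=52s^2-211st+214t^2-12s^2t+37st^2-26t^3\\
&=(s-2t)\big((52-12t)s-107t+13t^2\big)=\delta L.
\end{align*}

\medskip
\noindent\textbf{Identity \eqref{id3}.} Put $n=3+11t$, so that $D\delta=L+tn$. Then
$$D^2R=L\big(15L+30tn+(9+25t)D\big)+t\big(15tn^2+(9+25t)nD-(9t+2t^2)D^2\big).$$
The three terms in the last bracket are
\begin{align*}
15tn^2&=135t+990t^2+1815t^3,\\
(9+25t)nD&=1404+8724t+12212t^2-3300t^3,\\
-(9t+2t^2)D^2&=-24336t+5824t^2+1200t^3-288t^4.
\end{align*}
Their sum is
$$1404-15477t+19026t^2-285t^3-288t^4=-3(t+9)h(t).$$

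\section{Approximate values of the Einstein metrics}

The values below are obtained from the roots $t_1,t_2$ by the formulas in the proof of Proposition \ref{elimination}(2). They are not used in any proof. The value of $F$ is taken after rescaling to $x_1x_2x_3=1$.

\medskip
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
Metric&$t$&$x_1:x_2:x_3$&$F$&Type\\
\hline
$g_0$&$0$&$1:1:1$&$33$&local maximum\\
$g_1$&$0.1040$&$1:1.320:1.435$&$32.990$&saddle point\\
$g_2$&$0.7254$&$1:2.071:2.643$&$33.030$&global maximum\\
\hline
\end{tabular}
\end{center}

\end{document}
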